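\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\setlist{noitemsep}

\title[On groups of measurable maps, without concentration]{On amenability of groups of measurable maps, without concentration of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pestov and Schneider that, for any
topological group $G$, amenability, extreme amenability and whirly amenability
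of $L^{0}(G)$ are each equivalent to amenability of $G$. Concentration of
measure and almost invariant measures are replaced by one application of the
inequality between the diagonals and the sides of a quadrilateral in Hilbert
space.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the dynamics of groups of measurable maps. Let $G$ be a
topological group, subject to no countability or separation assumption, and let
$\lambda$ be Lebesgue measure on $[0,1]$. A map $[0,1] \to G$ is \emph{strongly
measurable} if there are compact sets of measure arbitrarily close to $1$ to
which it restricts continuously. Such maps, multiplied pointwise and identified
when they agree almost everywhere, form a group $L^{0}(G)$. Convergence in
measure, described in Section~\ref{section:final}, makes it a topological group.

Our purpose is to give an elementary proof of the following result.

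\begin{thm}[Pestov--Schneider~\cite{PS}]\label{theorem:main}
For every topological group $G$, each of these conditions implies the other three:
\begin{enumerate}
\item[$(1)$] $G$ is amenable;
\item[$(2)$] $L^{0}(G)$ is amenable;
\item[$(3)$] $L^{0}(G)$ is extremely amenable;
\item[$(4)$] $L^{0}(G)$ is whirly amenable.
\end{enumerate}
\end{thm}

The substance of the theorem is the implication (1)$\Longrightarrow$(4). Its
precursors are the extreme amenability of $L^{0}(\mathbb{T})$, due to
Glasner~\cite{Glasner} and independently to Furstenberg and Weiss, and Pestov's
results for locally compact $G$~\cite{Pestov02,Pestov10}. These rest on the
concentration method of Gromov and Milman~\cite{GM}. The proof in~\cite{PS} takes
almost invariant measures on $G$ from a theorem of Schneider and Thom~\cite{ST},
shows that suitable powers of them concentrate and remain almost invariant in
$L^{0}(G)$, and applies a criterion from~\cite{Pestov10}. Schneider and
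Solecki~\cite{SS21} extended this argument to a class of submeasures, and
Schneider~\cite{Schneider} obtained (1)$\Longrightarrow$(3) anew by applying
Azuma's inequality to invariant means. For abelian $G$, extreme amenability also
follows from Sabok's work~\cite{Sabok}, which uses algebraic topology.

Whirly amenability is the conjunction of amenability and \emph{whirliness}, the
property that invariant measures live on fixed points. It is known that
$L^{0}(G)$ is whirly for every $G$. This was observed by Schneider and
Solecki~\cite[after Corollary~5.8]{SS25}, and an explicit proof is given by H\"oll
and Schneider~\cite[Theorem~1.4(1)]{HS}. Since amenability passes from $G$ to
$L^{0}(G)$ by a standard argument, this gives another route to
Theorem~\ref{theorem:main}, and it is the one closest to ours. However, the
observation in~\cite{SS25} is a reduction to the case $G = \mathbb{Z}$, for which
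it invokes the concentration results of~\cite{SS21}.

What is new here is a direct proof of whirliness (Section~\ref{section:halving}).
Let the length of a simple map be the measure of the set where it differs from the
identity. Given an action with an invariant measure, the distance to an open set,
measured by this length, is a Lipschitz vector in $L^{2}$. Cutting a simple map
into two commuting halves produces a quadrilateral, which shows that the square of
the best Lipschitz constant is at most $5/6$ of itself. So the vector is invariant,
and whirliness follows. No almost invariant measures, product measures,
martingales or tail estimates occur. Beyond basic measure theory and functional
analysis, we use only the classical fixed point characterization of amenability.

Two ideas in this argument have a history. Herer and Christensen~\cite{HC} found
groups of measurable maps over pathological submeasures with no non-trivial
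continuous unitary representations, and such groups are whirly, as one sees by
passing to $L^{2}$ of an invariant measure~\cite[Remark~1.7]{GTW}. In our setting
representations may abound, and we exclude only the non-invariant Lipschitz vectors.
The use of the quadrilateral inequality to obstruct maps into Hilbert space goes
back to Enflo~\cite{Enflo}. No novelty is claimed for the routine arguments of
Section~\ref{section:final}; in particular, the proof of (2)$\Longrightarrow$(1)
is that of~\cite{PS}.

\section{Preliminaries}

We begin with our conventions and the three notions of amenability.

\subsection{Notation}
Neutral elements are written $e$. Compact spaces and locally convex spaces are
Hausdorff, and function spaces are real. For a topological group $H$, a
\emph{compact $H$-space} is a non-empty compact space with a jointly continuous
action of $H$. Stabilizers of points in such a space are closed, so a point fixed
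by a dense subgroup is fixed by $H$. The \emph{support} $\spt\mu$ of a regular
Borel probability measure $\mu$ on a compact space consists of the points all of
whose open neighbourhoods have positive measure. By regularity it has measure~$1$.

\subsection{Topological groups}
Let $\mathrm{RUC}_{b}(H)$ be the space of bounded functions
$\phi \colon H \to \mathbb{R}$ such that
$\sup_{x \in H} \vert \phi(ux) - \phi(x) \vert \to 0$ as $u \to e$. Write
$\phi_{s}(x) \defeq \phi(sx)$ for $s,x \in H$. The group $H$ is \emph{amenable} if
there is an \emph{invariant mean}, that is, a positive unital linear functional $m$
on $\mathrm{RUC}_{b}(H)$ with $m(\phi_{s}) = m(\phi)$ for all $\phi$ and $s$.

\begin{thm}[\cite{Rickert}, Theorem~4.2]\label{theorem:rickert}
A topological group is amenable precisely when each of its continuous affine
actions on a non-empty compact convex subset of a locally convex space has a
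fixed point.
\end{thm}

Applied to the weak* compact convex set of regular Borel probability measures on a
compact $H$-space, the theorem yields an invariant such measure whenever $H$ is
amenable.

\begin{definition}[see~\cite{Pestov10,SS25}]
A topological group $H$ is
\begin{enumerate}
\item[$\bullet$] \emph{extremely amenable} if it fixes a point in each compact $H$-space;
\item[$\bullet$] \emph{whirly} if it fixes every point of $\spt\mu$ whenever $\mu$ is
an invariant regular Borel probability measure on a compact $H$-space;
\item[$\bullet$] \emph{whirly amenable} if it is both whirly and amenable.
\end{enumerate}
\end{definition}

\section{Halving lengths and invariant measures}\label{section:halving}

This section contains the main argument. It depends on three properties of the
length of a simple map, which we list first.

\begin{definition}
A \emph{halving length} on a group $S$ is a function $\ell \colon S \to [0,1]$
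such that, for all $g,h \in S$,
\begin{enumerate}
\item[(L1)] $\ell(e) = 0$, $\ell(g^{-1}) = \ell(g)$ and $\ell(gh) \leq \ell(g) + \ell(h)$;
\item[(L2)] $\ell(g^{2}) \leq \ell(g)$;
\item[(L3)] $g = ab = ba$ for some $a,b \in S$ with $\ell(a) = \ell(b) = \ell(g)/2$.
\end{enumerate}
\end{definition}

Any four vectors $w,x,y,z$ in a Hilbert space satisfy the \emph{quadrilateral
inequality}
\begin{equation}\tag{$\ast$}\label{quadrilateral}
\Vert w-y \Vert^{2} + \Vert x-z \Vert^{2} \, \leq \,
\Vert w-x \Vert^{2} + \Vert x-y \Vert^{2} + \Vert y-z \Vert^{2} + \Vert z-w \Vert^{2} .
\end{equation}
Indeed, on expanding, the right side exceeds the left by $\Vert w-x+y-z \Vert^{2}$.

\begin{lem}\label{lemma:vector}
Let a group $S$ with a halving length $\ell$ act on a Hilbert space by linear
isometries. If a vector $v$ satisfies $\Vert gv - v \Vert \leq \ell(g)$ for all
$g \in S$, then $v$ is $S$-invariant.
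\end{lem}

\begin{proof}
Let $c \in [0,1]$ be the least constant with $\Vert gv - v \Vert \leq c\,\ell(g)$
for all $g \in S$. Fix $g \in S$, write $g = ab = ba$ as in (L3), and put
$r \defeq c\,\ell(g)/2$. Consider the quadrilateral with consecutive vertices
$v$, $av$, $gv$, $bv$. All its sides have length at most $r$, because
\[
\Vert gv - av \Vert = \Vert bv - v \Vert \leq r , \qquad
\Vert gv - bv \Vert = \Vert av - v \Vert \leq r .
\]
By~\eqref{quadrilateral}, the diagonals $p \defeq \Vert gv - v \Vert$ and
$q \defeq \Vert av - bv \Vert$ satisfy $p^{2} + q^{2} \leq 4r^{2}$. On the other
hand, (L2) gives
\[
p \, \leq \, \Vert abv - a^{2}v \Vert + \Vert a^{2}v - v \Vert \, \leq \, q + r .
\]
Hence $p^{2} \leq 2q^{2} + 2r^{2} \leq 10r^{2} - 2p^{2}$, that is,
\[
\Vert gv - v \Vert^{2} \, \leq \, \tfrac{10}{3}\, r^{2} \, = \, \tfrac{5}{6}\, c^{2} \ell(g)^{2} .
\]
As $g$ was arbitrary, minimality of $c$ forces $c^{2} \leq \tfrac{5}{6}c^{2}$.
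So $c = 0$.
\end{proof}

Applying the lemma to distance functions, we get a criterion for whirliness.

\begin{thm}\label{theorem:whirly}
Let $H$ be a topological group with a dense subgroup $S$ carrying a halving length
$\ell$. Suppose that every neighbourhood of $e$ contains
$\{ h \in S \mid \ell(h) < \delta \}$ for some $\delta > 0$. Then $H$ is whirly.
\end{thm}

\begin{proof}
Let $\mu$ be an invariant regular Borel probability measure on a compact $H$-space
$X$, and let $x \in \spt\mu$. By density, it is enough to show that $S$ fixes $x$.
Suppose that $gx \neq x$ for some $g \in S$, and choose disjoint open sets
$V \ni x$ and $V' \ni gx$. Define
\[
f(y) \defeq \inf \bigl( \{ \ell(h) \mid h \in S, \ hy \in V \} \cup \{ 1 \} \bigr)
\qquad (y \in X) .
\]
The function $f \colon X \to [0,1]$ is Borel, since for $t \leq 1$ the set
$\{ f < t \}$ is the union of the open sets $h^{-1}V$ with $h \in S$ and
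$\ell(h) < t$. For $k \in S$ and $y \in X$, (L1) gives $f(y) \leq f(ky) + \ell(k)$.
Using this also for $k^{-1}$ and $ky$, we obtain
\[
\vert f(ky) - f(y) \vert \, \leq \, \ell(k) .
\]
As $\mu$ is invariant, $S$ acts on $L^{2}(\mu)$ by the linear isometries
$(k\phi)(y) \defeq \phi(k^{-1}y)$. As $\mu(X) = 1$, we have
$\Vert kf - f \Vert_{2} \leq \ell(k)$ for all $k \in S$. By
Lemma~\ref{lemma:vector}, it follows that $f(gy) = f(y)$ for $\mu$-almost every $y$.

However, the map $(h,y) \mapsto hgy$ is continuous at $(e,x)$. So there are
$\delta \in (0,1]$ and an open set $W$ with $x \in W \subseteq V$ such that
$hgy \in V'$ whenever $y \in W$, $h \in S$ and $\ell(h) < \delta$. Thus $f(y) = 0$
and $f(gy) \geq \delta$ for all $y \in W$. Since $x \in \spt\mu$, we have
$\mu(W) > 0$, a contradiction.
\end{proof}

\section{Proving Theorem~\ref{theorem:main}}\label{section:final}

Fix a topological group $G$. Basic neighbourhoods of the identity in $L^{0}(G)$ are
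\[
N(U,\epsilon) \defeq \{ g \in L^{0}(G) \mid \lambda(\{ t \mid g(t) \notin U \}) < \epsilon \} ,
\]
where $U$ is an open neighbourhood of $e$ in $G$ and $\epsilon > 0$. Call a map
$[0,1] \to G$ \emph{simple} if it is constant on each cell of a finite measurable
partition. Simple maps are strongly measurable, by inner regularity of $\lambda$,
and their classes form a subgroup $S$ of $L^{0}(G)$. Put
\[
\ell(g) \defeq \lambda(\{ t \mid g(t) \neq e \}) \qquad (g \in S) .
\]
For measurable $A \subseteq [0,1]$ and $s \in G$, let $\iota_{A}(s) \in S$ equal $s$
on $A$ and $e$ elsewhere. Each $\iota_{A} \colon G \to L^{0}(G)$ is a homomorphism,
and it is continuous because $\iota_{A}(U) \subseteq N(U,\epsilon)$.

\begin{lem}\label{lemma:density}
The subgroup $S$ is dense in $L^{0}(G)$.
\end{lem}

\begin{proof}
Given $g \in L^{0}(G)$ and $N(U,\epsilon)$, take a compact set $C \subseteq [0,1]$
with $\lambda(C) > 1 - \epsilon$ and $g\vert_{C}$ continuous. Finitely many
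translates $Us_{1},\ldots,Us_{n}$ cover $g(C)$. For $t \in C$ let
$h(t) \defeq s_{j}$, where $j$ is least with $g(t) \in Us_{j}$, and let
$h \defeq e$ off $C$. Then $h \in S$ and $gh^{-1} \in N(U,\epsilon)$.
\end{proof}

We now establish the two halves of whirly amenability separately.

\begin{lem}\label{lemma:whirly}
The group $L^{0}(G)$ is whirly.
\end{lem}

\begin{proof}
Conditions (L1) and (L2) are clear for $\ell$. For (L3), given $g \in S$, the
intermediate value theorem provides $\tau \in [0,1]$ with
$\lambda(\{ t \leq \tau \mid g(t) \neq e \}) = \ell(g)/2$. Let $a$ and $b$ agree
with $g$ on $[0,\tau]$ and on $(\tau,1]$ respectively, and equal $e$ elsewhere.
Then $g = ab = ba$ and $\ell(a) = \ell(b) = \ell(g)/2$. Finally, $N(U,\epsilon)$
contains every $h \in S$ with $\ell(h) < \epsilon$. In view of
Lemma~\ref{lemma:density}, Theorem~\ref{theorem:whirly} applies.
\end{proof}

\begin{lem}\label{lemma:amenable}
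If $G$ is amenable, then so is $L^{0}(G)$.
\end{lem}

\begin{proof}
We use Theorem~\ref{theorem:rickert} in both directions. Let $L^{0}(G)$ act
continuously and affinely on a non-empty compact convex set $K$. By compactness and
Lemma~\ref{lemma:density}, it suffices to find a common fixed point for each finite
set $F \subseteq S$. Choose a measurable partition $A_{1},\ldots,A_{n}$ of $[0,1]$
on whose cells all members of $F$ are constant. The subgroups
$G_{j} \defeq \iota_{A_{j}}(G)$ commute with one another, and
$F \subseteq G_{1} \cdots G_{n}$. Put $K_{0} \defeq K$, and let $K_{j}$ be the compact
convex set of points fixed by $G_{1},\ldots,G_{j}$. By commutation, $G_{j}$ preserves
$K_{j-1}$. If $K_{j-1} \neq \emptyset$, then the amenable group $G$, acting through
$\iota_{A_{j}}$, fixes a point of $K_{j-1}$, so $K_{j} \neq \emptyset$. By induction
$K_{n}$ is non-empty, and its points are fixed by $F$.
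\end{proof}

It remains to assemble the implications.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(4)$\Longrightarrow$(3). Each compact $L^{0}(G)$-space carries an invariant regular
Borel probability measure, whose support is a non-empty set of fixed points.

(3)$\Longrightarrow$(2). This follows from Theorem~\ref{theorem:rickert}.

(1)$\Longrightarrow$(4). Combine Lemmas~\ref{lemma:whirly} and~\ref{lemma:amenable}.

(2)$\Longrightarrow$(1). For $\phi \in \mathrm{RUC}_{b}(G)$ and $g \in L^{0}(G)$, the
function $\phi \circ g$ is bounded and measurable, so we may set
\[
\widehat{\phi}(g) \defeq \int_{0}^{1} \phi(g(t)) \, dt .
\]
Given $\epsilon > 0$, choose an open neighbourhood $U$ of $e$ with
$\vert \phi(us) - \phi(s) \vert \leq \epsilon$ for all $u \in U$ and $s \in G$. Then
\[
\vert \widehat{\phi}(hg) - \widehat{\phi}(g) \vert \, \leq \,
\epsilon + 2\epsilon \Vert \phi \Vert_{\infty}
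\qquad (h \in N(U,\epsilon), \ g \in L^{0}(G)) ,
\]
so $\widehat{\phi} \in \mathrm{RUC}_{b}(L^{0}(G))$. The map
$\phi \mapsto \widehat{\phi}$ is linear, positive and unital, and it takes $\phi_{s}$
to the translate of $\widehat{\phi}$ by $\iota_{[0,1]}(s)$. Hence, if $m$ is an
invariant mean for $L^{0}(G)$, then $\phi \mapsto m(\widehat{\phi})$ is an invariant
mean for $G$.
\end{proof}

We close with an example showing why the argument uses distance functions and why
it takes place in $L^{2}$.

\begin{remark}
For $G = \{ \pm 1 \}$, the group $S$ acts isometrically on $L^{1}[0,1]$ and on
$L^{2}[0,1]$ by multiplication. The constant function $v = 1/2$ is not invariant,
although
\[
\Vert gv - v \Vert_{1} = \ell(g) , \qquad \Vert gv - v \Vert_{2} = \ell(g)^{1/2}
\qquad (g \in S) .
\]
So Lemma~\ref{lemma:vector} fails in $L^{1}$, and in Hilbert space its Lipschitz
hypothesis cannot be weakened to continuity.
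\end{remark}

\end{document}
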